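\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal W}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stable solitary waves in dipolar gases]{Stable solitary waves in dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Gross--Pitaevskii equation for a dipolar gas which is confined in one direction and free in the other two. For dipoles parallel or perpendicular to the free plane, we determine all coupling constants for which an orbitally stable positive soliton exists. For all other couplings, every positive soliton is exponentially unstable and every localized state of negative energy collapses. For tilted dipoles we construct stable solitons on an interval of masses. We also prove that wide solitons near the Townes mass are unique, and that their stability changes exactly at the magic angle. The stable regime includes repulsive contact interactions. This confirms the predictions of Pedri and Santos and of Tikhonenkov, Malomed and Vardi.
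\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a \emph{Bose--Einstein condensate} with attractive contact interactions, a cloud that is free to move in two or three directions tends either to spread or to collapse. Much of the interest in \emph{dipolar condensates} \cite{LMSLP} comes from the prediction that long-range, anisotropic forces remove this obstruction. Pedri and Santos \cite{PS}, and Tikhonenkov, Malomed and Vardi \cite{TMV}, argued that a dipolar gas confined to a slab carries \emph{stable two-dimensional bright solitons}. Their evidence was a Gaussian ansatz together with numerical simulations. Later work of the same kind addressed experimental realizations \cite{KZWM} and tilted dipoles \cite{Chen}. The aim of this paper is to prove that such solitons exist and to decide when they do.

We write $x=(y,z)\in\R^2\times\R$ and consider the dimensionless \emph{Gross--Pitaevskii equation}
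\begin{equation}\label{eq:GP}
i\partial_t\psi=-\frac12\Delta\psi+\frac12(z^2-1)\psi+\lambda_1|\psi|^2\psi+\lambda_2(K\ast|\psi|^2)\psi .
\end{equation}
Here $K(x)=(|x|^2-3(n\cdot x)^2)/|x|^5$, and the unit vector $n=(n',n_3)$ is the dipole axis. The frequency of the trap has been scaled to one and its zero-point energy subtracted. We always assume $\lambda_2\neq0$. By \cite{CMS}, the nonlinearity equals $\W(|\psi|^2)\psi$, where $\W$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:w}
w(\xi)=\lambda_1+\frac{4\pi}{3}\lambda_2\Big(3\frac{(n\cdot\xi)^2}{|\xi|^2}-1\Big).
\end{equation}

Without the trap, Antonelli and Sparber \cite{AS} showed that standing waves exist precisely when
\begin{equation}\label{eq:AS}
\lambda_2>0,\ \ \lambda_1<\frac{4\pi}{3}\lambda_2,\qquad\text{or}\qquad \lambda_2<0,\ \ \lambda_1<-\frac{8\pi}{3}\lambda_2 .
\end{equation}
They suspected that their waves are unstable, and pointed to lower-dimensional geometries as the remedy. The instability was proved by Bellazzini and Jeanjean \cite{BJ}; see \cite{BF,DFH} for the dynamics below and at the energy of these waves. Stable states are known if one confines the gas in all directions \cite{BJ}, or adds a defocusing term of higher order \cite{LS}. For the local equation, a trap in two directions suffices \cite{BBJV}, because the remaining one-dimensional problem is $L^2$-subcritical. A trap in one direction is the \emph{critical} case, and for $\lambda_2=0$ its ground states are unstable \cite{Oh}. Reduced planar dipolar models with an additional trap in the plane are analyzed in \cite{BBC,ER}. To our knowledge, no soliton of \eqref{eq:GP} has been proved to be stable.

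Let $h=\frac12(-\partial_z^2+z^2-1)$. This operator has eigenvalues $0,1,2,\dots$ and ground state $\chi(z)=\pi^{-1/4}e^{-z^2/2}$. We write $\|\cdot\|$ for the $L^2$ norm and $\scalar{\cdot}{\cdot}$ for the real scalar product. On $X=\{u\in H^1(\R^3):zu\in L^2\}$ we define
\[
M(u)=\|u\|^2,\qquad H(u)=\frac12\|\nabla_yu\|^2+\scalar{hu}{u},\qquad P(u)=-\frac12\scalar{\W|u|^2}{|u|^2},
\]
and $\|u\|_X^2=H(u)+M(u)$. The mass $M$ and the energy $E=H-P$ are conserved. By a \emph{soliton} we mean a nonzero solution $u\in X$ of
\begin{equation}\label{eq:sol}
-\frac12\Delta_yu+hu+\omega u+\W(|u|^2)u=0,\qquad\omega>0 .
\end{equation}
Then $e^{i\omega t}u$ solves \eqref{eq:GP}, and Galilean boosts set it in motion in the plane. Its \emph{orbit} is $\Or(u)=\{e^{i\theta}u(y-a,z):\theta\in\R,\ a\in\R^2\}$.

A subset of $X$ is \emph{stable} if solutions starting sufficiently close to it are global and remain arbitrarily close to it. A soliton is \emph{orbitally stable} if its orbit is stable. We call it \emph{exponentially unstable} if it is not orbitally stable and the linearized equation has an exponentially growing mode. Stability will be decided by the two numbers
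\[
g_d:=\frac{4\pi}{3}\lambda_2(3n_3^2-1),\qquad g:=\lambda_1+g_d=w(e_3).
\]

\begin{theorem}\label{thm:main}
Let $n\perp e_3$ or $n=e_3$. Then the following statements are equivalent:
\begin{enumerate}
\item $g<0$ and $g_d<0$.
\item There exists an orbitally stable positive soliton.
\item For some $N>0$, the energy has a local minimizer on $\{M=N\}$.
\item Some solution of \eqref{eq:GP} with $E(\psi)<0$ and $|y|\psi(0)\in L^2$ exists for all $t\ge0$.
\end{enumerate}
If they fail, then every positive soliton is exponentially unstable.
\end{theorem}

For $n\perp e_3$, condition (1) is the first alternative in \eqref{eq:AS}; this is the setting of \cite{TMV}. For $n=e_3$ it is the second alternative, the setting of \cite{PS}. Thus, \emph{whenever the free dipolar gas has standing waves, exactly one of the two orientations of the slab yields stable positive solitons}. Both alternatives allow $\lambda_1>0$. In that case the binding and the stability are both due to the dipolar forces alone.

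Our second theorem describes these solitons, for an arbitrary axis $n$. Assume $g<0$ and put $\kappa=\int\chi^4\,dz=(2\pi)^{-1/2}$. Let $R$ be the \emph{Townes profile}, i.e. the positive radial solution of
\[
-\frac12\Delta R+R=|g|\kappa R^3\quad\text{in }\R^2 .
\]
Set $N_T=\|R\|^2$ and $\gamma=\|R^2\|^2_{\dot H^{1/2}(\R^2)}$. We also define
\begin{equation}\label{eq:p}
p(r):=\sup\{P(u):M(u)\le1,\ H(u)\le r\},\qquad N^*:=\sup_{r>0}\frac{r}{p(r)} .
\end{equation}

\begin{theorem}\label{thm:tilt}
Let $n$ be arbitrary and $g<0$. There are $\omega_0,\delta>0$ such that the following holds.
\begin{enumerate}
\item One has $N^*>N_T$ if and only if $g_d<0$. In this case, let $N_T<N<N^*$ and choose $r$ with $Np(r)<r$. Then $E$ attains a negative minimum on $\{M=N,\ H\le rN\}$. The minimizers satisfy $H<rN$, are positive solitons up to a constant phase, and form a stable set.
\item For $0<\omega<\omega_0$ there is a positive soliton $u_\omega$ such that
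\[
\omega^{-1/2}u_\omega(y/\sqrt\omega,z)=R(y)\chi(z)+O(\sqrt\omega)\quad\text{in }X.
\]
The kernel of the linearization of \eqref{eq:sol} at $u_\omega$ is generated by phase and translations. The mass is strictly monotone in $\omega$, and
\[
M(u_\omega)=N_T-\tfrac{9}{16}\,g_d\,\gamma\sqrt\omega+o(\sqrt\omega).
\]
\item Every soliton, real or complex, with $M(u)\le N_T+\delta$ and $H(u)\le\delta M(u)$ lies in the orbit of some $u_\omega$.
\item $u_\omega$ is orbitally stable if $g_d<0$, and exponentially unstable if $g_d\ge0$.
\item If $n\perp e_3$ or $n=e_3$, and $g_d<0$, then $N^*/N_T\ge c\,|\lambda_2/g|^{1/2}$ with an absolute constant $c>0$.
\end{enumerate}
\end{theorem}

The sign of $g_d$ changes at the \emph{magic angle} $n_3^2=\frac13$, as found numerically in \cite{Chen}. Assertions (3) and (4) make this law exact for wide solitons, including the magic angle itself. By (5), the interval of stable masses is not a small perturbation of $N_T$: its relative length diverges as $\lambda_1$ approaches the threshold in \eqref{eq:AS}.

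The mechanism is the following. Dilations in the plane scale the planar kinetic energy and the contact energy in the same way. The dipolar energy breaks this balance. For the two principal orientations it is, along these dilations, strictly convex or strictly concave for \emph{every} state. For a general axis and wide states, it contributes a term of order $\sqrt\omega$, which dominates the order $\omega$ correction coming from excitations of the trap.

\begin{remark}
We use several known ideas. Minimization inside a potential well follows \cite{BJ,BBJV}, and stability of minimizers follows \cite{CL}. Partial dilations were used for $\lambda_2=0$ in \cite{Oh}. Uniqueness by dimension reduction appears in \cite{HJ}, and the slope of the mass near a critical soliton is computed for local equations in \cite{LRN}. Lemma \ref{lem:unst} combines classical arguments of \cite{Gr,GS}.
\end{remark}

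\begin{remark}
Three questions are not settled here. We do not prove uniqueness of the minimizers far from $N_T$, so there we obtain stability only for the set of minimizers. For oblique dipoles with $g_d\ge0$, or with $g\ge 0$, we do not exclude stable solitons outside the range covered by Theorem \ref{thm:tilt}(3). Finally, our results do not decide the uniqueness problem without a trap raised in \cite{AS}.
\end{remark}

Section \ref{sec:nec} proves that condition (1) of Theorem \ref{thm:main} is necessary. Section \ref{sec:var} constructs the stable solitons. Section \ref{sec:proof} treats uniqueness and the magic angle, and completes the proofs.

\section{Necessary conditions for stability}\label{sec:nec}

All Fourier transforms are unitary, and we write $\xi=(k,\zeta)\in\R^2\times\R$. From \eqref{eq:w} we get
\begin{equation}\label{eq:split}
w(\xi)=g+\frac{q(k)+2\ell(k)\zeta}{|k|^2+\zeta^2},
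\end{equation}
where
\[
q(k)=4\pi\lambda_2\big((n'\cdot k)^2-n_3^2|k|^2\big),\qquad \ell(k)=4\pi\lambda_2n_3\,(n'\cdot k).
\]
The mean of $q$ over the unit circle is $-\frac32g_d$.

The operator $\W$ is bounded on $L^p(\R^3)$ for $1<p<\infty$ \cite[Lemma 2.1]{CMS}. The Cauchy problem is therefore solved by the usual contraction argument for $(\psi,\nabla\psi,z\psi)$ in $L^\infty_tL^2\cap L^{8/3}_tL^4$; see \cite{CMS} and \cite[Section 9.2]{Caz}. Solutions conserve $M$ and $E$, exist as long as their $X$ norm stays bounded, and depend smoothly on their data in $X$.

We shall use the planar dilations, which preserve $M$, and their generator:
\[
u_s(y,z)=\sqrt s\,u(\sqrt s\,y,z),\qquad \Lambda u=u+y\cdot\nabla_yu .
\]

\begin{lemma}\label{lem:decay}
Let $u$ be a soliton and $V=\W|u|^2$. Then $u,V\in H^2(\R^3)$, and $e^{\sqrt\omega|y|}u$ and $e^{\sqrt\omega|y|}\nabla_yu$ belong to $X$. In particular, $s\mapsto u_s$ is $C^1$ in $X$, with derivative $\frac12\Lambda u$ at $s=1$.
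\end{lemma}

\begin{proof}
Let $A=-\frac12\Delta_y+h$. Since $u\in L^6$, we have $Vu\in L^2$, so $u$ lies in the domain of $A$. Hence $u\in H^2$ and $\nabla_yu\in X$. It follows that $V\in H^2$, so $V$ is bounded and vanishes at infinity.

Suppose that $\phi\in X$ solves $(A+\omega+V)\phi=F$ with $e^{\sqrt\omega|y|}F\in L^2$. Testing with $e^{2\varphi}\phi$, where $\varphi=\min(\sqrt\omega|y|,j)$, gives
\[
H(e^\varphi\phi)+\int\Big(\omega+V-\frac12|\nabla\varphi|^2\Big)e^{2\varphi}|\phi|^2=\scalar{e^\varphi F}{e^\varphi\phi}.
\]
The bracket exceeds $\omega/4$ for large $|y|$. Letting $j\to\infty$, we obtain $e^{\sqrt\omega|y|}\phi\in X$. We apply this first to $\phi=u$ with $F=0$, and then to $\phi=\partial_{y_i}u$ with $F=-u\,\partial_{y_i}V$, using $\nabla V\in L^6$.
\end{proof}

Let $u$ be a real soliton. Inserting $\psi=e^{i\omega t}(u+a+ib)$ into \eqref{eq:GP} and linearizing, we find
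\begin{equation}\label{eq:lin}
\partial_ta=L_-b,\qquad\partial_tb=-L_+a,
\end{equation}
where $L_-=-\frac12\Delta_y+h+\omega+V$ and $L_+a=L_-a+2u\,\W(ua)$. The next lemma requires no information on the Morse index of $u$.

\begin{lemma}\label{lem:unst}
Let $u$ be a positive soliton. If $\scalar{L_+a}{a}<0$ for some real $a\in X$ with $a\perp u$, then $u$ is exponentially unstable.
\end{lemma}

\begin{proof}
\emph{A growing mode.} The essential spectrum of $L_-$ is $[\omega,\infty)$. As $L_-u=0$ and $u>0$, zero is its lowest eigenvalue and is simple. Thus $\scalar{L_-a}{a}\simeq\|a\|_X^2$ for $a\perp u$. For such $a$ put $\|a\|_-^2=\scalar{L_-^{-1}a}{a}$. From $\|a\|^2\le\|a\|_-\scalar{L_-a}{a}^{1/2}$ we get
\begin{equation}\label{eq:gard}
\scalar{L_+a}{a}\ge\tfrac12\scalar{L_-a}{a}-C\|a\|_-^2 .
\end{equation}
We can therefore define $\mu>0$ by
\[
-\mu^2=\inf\{\scalar{L_+a}{a}:a\perp u,\ \|a\|_-=1\}.
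\]
Minimizing sequences are bounded in $X$, and $a\mapsto ua$ is compact from $X$ to $L^2$. A weak limit satisfies $\scalar{L_+a}{a}\le-\mu^2$ and $\|a\|_-\le1$, so it is a minimizer. It solves $L_+a=-\mu^2L_-^{-1}a+cu$ for some $c\in\R$. With $b=\mu L_-^{-1}a-cu/\mu$ and $Y=a+ib$, the function $e^{\mu t}Y$ solves \eqref{eq:lin}. We normalize $\|Y\|_X=1$.

\emph{No mode grows faster.} Take any solution of \eqref{eq:lin} with data of norm at most one in $X$. Write $a=a^\perp+cu$ with $a^\perp\perp u$, and set $m(t)=\|a^\perp\|_-$. Both $c$ and $\scalar{L_+a}{a}+\scalar{L_-b}{b}$ are conserved. Since $L_+u=2Vu\in X$, we have $|\scalar{L_+u}{a^\perp}|\le Cm$. Hence
\[
\|\partial_ta^\perp\|_-^2=\scalar{L_-b}{b}\le C-\scalar{L_+a}{a}\le(\mu m+C)^2 .
\]
This gives $m\le Ce^{\mu t}$. By \eqref{eq:gard}, the same bound holds in $X$ for $a$ and for the part of $b$ orthogonal to $u$. It holds for $\scalar{b}{u}$ too, because $\partial_t\scalar bu=-\scalar{a}{L_+u}$. So the flow of \eqref{eq:lin} has norm at most $Ce^{\mu t}$ on $X$.

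\emph{The nonlinear flow.} Let $\psi(0)=u+\sigma Y$ with $\sigma>0$ small, and put $f_j=e^{-i\omega j}\psi(j)-u$. The time-one map is smooth near $u$, so $f_{j+1}$ is the image of $f_j$ under the linear time-one flow, up to $O(\|f_j\|_X^2)$. By induction and the growth bound,
\[
\|f_j-\sigma e^{\mu j}Y\|_X\le C\sum_{i<j}e^{\mu(j-1-i)}\sigma^2e^{2\mu i}\le C\sigma^2e^{2\mu j}
\]
as long as $\sigma e^{\mu j}\le\sigma_0$, where $\sigma_0$ is small and independent of $\sigma$.

The orbit $\Or(u)$ is an embedded $C^1$ submanifold of $X$. Its tangent vectors at $u$ are stationary for \eqref{eq:lin}, so $Y$ is not one of them. Hence $u+tY$ has distance at least $ct$ from $\Or(u)$ for small $t>0$. Decreasing $\sigma_0$ if necessary, we see that $\psi$ reaches a fixed distance from $\Or(u)$, however small $\sigma$ is.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $n\perp e_3$ or $n=e_3$, and suppose that $g\ge0$ or $g_d\ge0$. Then statements (3) and (4) of Theorem \ref{thm:main} fail, and every positive soliton is exponentially unstable.
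\end{proposition}

\begin{proof}
For these orientations $\ell=0$ and $g_d\neq0$, and $q$ has the sign of $-g_d$ almost everywhere. For $0\neq u\in X$ and $\rho=|u|^2$ we have
\begin{equation}\label{eq:es}
e(s):=E(u_s)=\scalar{hu}{u}+\frac s2\Big(\|\nabla_yu\|^2+g\|\rho\|^2\Big)+\frac12\int\frac{s^2q(k)}{s|k|^2+\zeta^2}\,|\widehat\rho|^2d\xi .
\end{equation}

Suppose first that $g_d<0$, so that $g\ge0$. Then $e'(1)>0$, which excludes local minimizers. Moreover $w\ge0$, so $P\le0$ and $E\ge0$. There is no soliton, because \eqref{eq:sol} implies
\begin{equation}\label{eq:omega}
\omega M(u)=2P(u)-H(u).
\end{equation}

Now let $g_d>0$. Differentiating \eqref{eq:es} twice gives
\[
e''(s)=\int\frac{q(k)\,\zeta^4}{(s|k|^2+\zeta^2)^3}\,|\widehat\rho|^2d\xi<0 .
\]
Hence no $u$ is a local minimizer at fixed mass. If $u$ is a positive soliton, it is a critical point of $E+\omega M$. Expanding this functional along $u_s$ with Lemma \ref{lem:decay}, we find
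\[
\scalar{L_+\Lambda u}{\Lambda u}=2e''(1)<0.
\]
Since $\Lambda u\perp u$, Lemma \ref{lem:unst} applies.

Finally, concavity and $e(0+)=\scalar{hu}{u}\ge0$ give $e'(1)\le E(u)$. If $|y|\psi(0)\in L^2$, the standard virial computation (cf. \cite{CMS}) in the variable $y$ yields
\[
\frac{d^2}{dt^2}\int|y|^2|\psi|^2dx=2\|\nabla_y\psi\|^2+\int(2w+k\cdot\nabla_kw)\big|\widehat{|\psi|^2}\big|^2d\xi .
\]
The right-hand side equals $4e'(1)$ for $u=\psi(t)$, so it is at most $4E(\psi)$. If $E(\psi)<0$, the solution can therefore exist only for a finite time.
\end{proof}

\section{A variational formulation}\label{sec:var}

From now on $n$ is arbitrary and $g<0$. To study wide states we write
\begin{equation}\label{eq:scal}
u(y,z)=\eps\,v(\eps y,z),\qquad\eps>0 .
\end{equation}
Then $M(u)=M(v)$, $H(u)=\eps^2H_\eps(v)$ and $P(u)=\eps^2P_\eps(v)$, where
\[
H_\eps(v)=\frac12\|\nabla_yv\|^2+\eps^{-2}\scalar{hv}{v},\qquad P_\eps(v)=-\frac12\scalar{\W_\eps|v|^2}{|v|^2},
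\]
and $\W_\eps$ has symbol $w(\eps k,\zeta)$.

This symbol does not converge uniformly to $g$. However, the difference is small as a kernel in $z$. Let $\widetilde f(k,z)$ be the Fourier transform of $f$ in $y$. Inverting the transform in $\zeta$ in \eqref{eq:split}, we obtain for real $f_1,f_2$
\begin{equation}\label{eq:B}
\scalar{\W_\eps f_1}{f_2}=g\scalar{f_1}{f_2}+\eps B_\eps(f_1,f_2),
\end{equation}
where
\[
B_\eps(f_1,f_2)=\iiint\Big(\frac{q(k)}{2|k|}+i\ell(k)\operatorname{sgn}(z-z')\Big)e^{-\eps|k||z-z'|}\,\widetilde f_1(k,z')\overline{\widetilde f_2(k,z)}\,dk\,dz\,dz' .
\]
This formula also defines $B_0$. We set $D=\eps\partial_\eps$ and $Z=L^1_z\dot H^{1/2}_y$.

\begin{lemma}\label{lem:B}
The forms $B_\eps$, $DB_\eps$ and $D^2B_\eps$ are bounded on $Z\times Z$, uniformly in $\eps$. As $\eps\to0$, they converge pointwise on $Z\times Z$ to $B_0$, $0$ and $0$, respectively. Moreover,
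\[
\|v_1v_2\|_Z\le C\|v_1\|_X\|v_2\|_X .
\]
\end{lemma}

\begin{proof}
The three kernels are bounded by $C|k|$, because $(t\partial_t)^je^{-t}$ is bounded for $t\ge0$. The first two assertions follow from the Cauchy--Schwarz inequality in $k$ and dominated convergence. On $\R^2$, the Sobolev and H\"older inequalities give
\begin{equation}\label{eq:prod}
\|f_1f_2\|_{\dot H^{1/2}}\le C\|\nabla(f_1f_2)\|_{L^{4/3}}\le C\big(\|f_1\|_{L^4}\|\nabla f_2\|+\|f_2\|_{L^4}\|\nabla f_1\|\big).
\end{equation}
We apply this for each $z$ and integrate.
\end{proof}

We recall the following facts about $R$ \cite{We1,We2,Kw}. One has
\[
\frac12\|\nabla R\|^2=\frac{|g|\kappa}{2}\|R\|_{L^4}^4=N_T,
\]
and the sharp Gagliardo--Nirenberg inequality on $\R^2$ reads
\begin{equation}\label{eq:GN}
\frac{|g|\kappa}{2}\|f\|_{L^4}^4\le\frac{1}{N_T}\,\|f\|^2\cdot\frac12\|\nabla f\|^2 .
\end{equation}
Every optimizing sequence with $\|f\|\to1$ and $\frac12\|\nabla f\|^2\to1$ converges in $H^1$ to $R/\sqrt{N_T}$, up to phases and translations.

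Put $v_0(y,z)=R(y)\chi(z)$. Since $R$ is radial, we may replace $q$ and $\ell$ by their angular means and obtain
\begin{equation}\label{eq:B0}
B_\eps(v_0^2,v_0^2)=-\tfrac34\,g_d\,\gamma_\eps,\qquad\text{with }\gamma_\eps>0\text{ and }\gamma_0=\gamma .
\end{equation}

Let $X_\eps$ be the space $X$ with the norm $\|v\|_\eps^2=H_\eps(v)+M(v)$. For $\eps\le1$ this norm dominates $\|v\|_X$. Let $\Pi$ be the projection onto $\chi$ in the variable $z$. The decomposition $v=\Pi v+\eta$, with $\Pi v=f(y)\chi(z)$, is orthogonal in $X_\eps$. Since $h\ge1$ on the kernel of $\Pi$,
\begin{equation}\label{eq:gap}
\|\eta\|\le\eps H_\eps(\eta)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:p}
If $M(v)\le1$, $H_\eps(v)\le1$ and $\eps\le1$, then $P_\eps(v)\le N_T^{-1}+C\eps$. If along a sequence $\eps\to0$ such functions satisfy $P_\eps(v)\to N_T^{-1}$, then $\|v-v_0/\sqrt{N_T}\|_\eps\to0$ up to phases and translations in $y$. Furthermore,
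\begin{equation}\label{eq:pexp}
p(r)=\frac{r}{N_T}+\frac{3g_d\gamma}{8N_T^2}\,r^{3/2}+o(r^{3/2})\qquad\text{as }r\to0,
\end{equation}
and $N^*>N_T$ if and only if $g_d<0$.
\end{lemma}

\begin{proof}
Write $v=f\chi+\eta$ and $\beta=H_\eps(\eta)$, so that $\frac12\|\nabla f\|^2\le1-\beta$. Both $f\chi$ and $\eta$ are bounded in $L^6$. By H\"older's inequality, \eqref{eq:GN} and \eqref{eq:gap},
\[
\frac{|g|}{2}\|v\|_{L^4}^4\le\frac{|g|\kappa}{2}\|f\|_{L^4}^4+C\|\eta\|\le\frac{1-\beta}{N_T}+C\eps\sqrt\beta\le\frac1{N_T}+C\eps^2 .
\]
Together with \eqref{eq:B}, this gives
\begin{equation}\label{eq:Pup}
P_\eps(v)\le\frac1{N_T}+C\eps^2-\frac\eps2B_\eps(|v|^2,|v|^2),
\end{equation}
and the first assertion follows from Lemma \ref{lem:B}. If $P_\eps(v)\to N_T^{-1}$, the same chain of inequalities forces $\beta\to0$, $\|f\|\to1$ and $\frac12\|\nabla f\|^2\to1$. It also shows that $f$ is optimizing for \eqref{eq:GN}. This proves the second assertion.

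By \eqref{eq:scal}, $\eps^{-2}p(\eps^2)$ is the supremum of $P_\eps$ on $\{M\le1,\ H_\eps\le1\}$. Testing with $v_0/\sqrt{N_T}$ and using \eqref{eq:B0}, we get
\begin{equation}\label{eq:plow}
\frac{p(\eps^2)}{\eps^2}\ge\frac1{N_T}+\frac{3g_d\gamma_\eps}{8N_T^2}\,\eps\qquad\text{for all }\eps>0 .
\end{equation}
Now choose $v$ within $\eps^2$ of the supremum. By the second assertion and Lemma \ref{lem:B}, we have $B_\eps(|v|^2,|v|^2)\to-\frac34g_d\gamma N_T^{-2}$. Hence \eqref{eq:Pup} matches \eqref{eq:plow}, which proves \eqref{eq:pexp}. In particular, the nondecreasing function $p$ is positive.

If $g_d<0$, then \eqref{eq:pexp} gives $N^*>N_T$. If $g_d\ge0$, then \eqref{eq:plow} gives $N^*\le N_T$.
\end{proof}

The energy is unbounded from below at every fixed mass. But for $N<N^*$ there is a barrier which separates wide states from collapsing ones, and we minimize behind it.

\begin{proposition}\label{prop:min}
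Let $N>N_T$ and $Np(r)<r$, and define
\[
\mathcal B=\{u\in X:M(u)\le N,\ H(u)\le rN\},\qquad e_N=\inf_{\mathcal B}E .
\]
Then $-\infty<e_N<0$, and every minimizing sequence has a subsequence which converges in $X$ after translations in $y$. The minimizers satisfy $M=N$ and $H<rN$. They are positive solitons up to a constant phase, and they form a stable set.
\end{proposition}

\begin{proof}
The set $\mathcal B$ is bounded in $X$, so $e_N>-\infty$. Taking $v=\sqrt{N/N_T}\,v_0$ in \eqref{eq:scal} gives
\[
E(u)=\eps^2N\big(1-N/N_T+O(\eps)\big),
\]
so $e_N<0$.

We claim that every $u\in\mathcal B$ satisfies
\begin{equation}\label{eq:sub}
E(u)\ge\theta^2e_N,\qquad\theta=M(u)/N .
\end{equation}
Let $u\neq0$ and $t=H(u)/(rN)\le1$. If $t\ge\theta$, then $u/\sqrt{tN}$ is admissible in \eqref{eq:p}. Thus $P(u)\le t^2N^2p(r)<tH(u)$, and $E(u)>0$. In particular,
\begin{equation}\label{eq:bar}
E(u)>0\qquad\text{if }u\in\mathcal B\text{ and }H(u)=rN .
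\end{equation}
If $t<\theta$, then $u/\sqrt\theta\in\mathcal B$, and
\[
e_N\le\theta^{-1}H(u)-\theta^{-2}P(u)\le\theta^{-2}E(u).
\]
This proves \eqref{eq:sub}.

Let $(u_j)$ be a minimizing sequence. Since $P(u_j)\ge|e_N|/2$ for large $j$, the $L^4$ norms are bounded from below. By Lieb's lemma \cite{L}, suitable translates of a subsequence have a nonzero weak limit in $H^1$. The translations in $z$ are bounded, because $zu_j$ is bounded in $L^2$. So, after translating in $y$, we may assume $u_j\rightharpoonup u\neq0$ in $X$.

Set $\eta_j=u_j-u$. The functionals $M$ and $H$ split between $u$ and $\eta_j$ up to $o(1)$. So does $P$, since in $L^2$ we have $|u_j|^2-|u|^2-|\eta_j|^2\to0$ and $|\eta_j|^2\rightharpoonup0$. As $M(u)>0$ and $H(u)>0$, we have $\eta_j\in\mathcal B$ for large $j$. With $\theta=M(u)/N\in(0,1]$, inequality \eqref{eq:sub} yields
\[
e_N=E(u)+\lim E(\eta_j)\ge\big(\theta^2+(1-\theta)^2\big)e_N .
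\]
Hence $\theta=1$, and $\eta_j\to0$ in $L^2$ and in $L^4$. Then $E(u)\ge e_N$ forces $H(\eta_j)\to0$. Thus $u_j\to u$ in $X$, and $u$ is a minimizer.

By \eqref{eq:sub} and \eqref{eq:bar}, every minimizer $u$ has $M=N$ and $H<rN$. It therefore solves \eqref{eq:sol}, and \eqref{eq:omega} gives $\omega N=P(u)-e_N>0$. The function $|u|$ is a minimizer with the same $P$, hence with the same $\omega$. It is thus the positive ground state of $-\frac12\Delta_y+h+V$. This eigenvalue is simple, so $u=e^{i\theta}|u|$.

For stability, let $\psi_j$ be solutions whose data approach the set of minimizers, and put $\phi_j(t)=(N/M(\psi_j))^{1/2}\psi_j(t)$. By the compactness just proved, $H(\phi_j(0))<rN$ for large $j$. As long as $\phi_j(t)\in\mathcal B$, the conservation laws give $E(\phi_j(t))=e_N+o(1)$, uniformly in $t$. By \eqref{eq:bar}, $\phi_j$ never leaves $\mathcal B$, so $\psi_j$ is global. For any times $t_j$, the sequence $\phi_j(t_j)$ is minimizing. It therefore approaches the set of minimizers, and so does $\psi_j(t_j)$.
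\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tilt}}\label{sec:proof}

Under \eqref{eq:scal} with $\eps=\sqrt\omega$, solitons of frequency $\omega$ correspond to nonzero critical points of $S_\eps(v)=\|v\|_\eps^2-P_\eps(v)$, that is, to solutions of
\begin{equation}\label{eq:v}
\Big(-\frac12\Delta_y+\eps^{-2}h+1\Big)v+\W_\eps(|v|^2)v=0 .
\end{equation}
In this section $L_\pm$ denote the linearized operators in the rescaled variables. Error terms are measured in $X_\eps$ or in its dual, uniformly in $\eps$. A function is called even if $v(-x)=v(x)$.

We compare $S_\eps$ with the decoupled functional
\[
S^0_\eps(f\chi+\eta)=\frac12\|\nabla f\|^2+\|f\|^2-\frac{|g|\kappa}{2}\|f\|_{L^4}^4+\|\eta\|_\eps^2,\qquad\Pi\eta=0 .
\]
By \eqref{eq:gap}, the embedding $X\subset L^6$ and Lemma \ref{lem:B}, the difference $S_\eps-S_\eps^0$ is given by a four-linear form of norm $O(\eps)$ on $X_\eps$.

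The function $v_0$ is a critical point of $S^0_\eps$. The corresponding linearized operators $L^0_\pm$ act on $\eta$ as the Riesz isomorphism of $X_\eps$, and on $f$ as
\[
L_+^R=-\frac12\Delta+1-3|g|\kappa R^2,\qquad L_-^R=-\frac12\Delta+1-|g|\kappa R^2 .
\]
By \cite{We2,Kw}, $L^R_-\ge0$ with kernel spanned by $R$. The operator $L^R_+$ has one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by $\partial_1R$ and $\partial_2R$.

\begin{proposition}\label{prop:branch}
There is $\delta_0>0$ such that, for all small $\eps$, equation \eqref{eq:v} has an even positive solution $v_\eps$ with the following properties:
\begin{enumerate}
\item $\|v_\eps-v_0\|_\eps\le C\eps$, and $\eps\mapsto v_\eps$ is $C^1$ in $X$.
\item Every solution $v$ with $\|v-v_0\|_\eps<\delta_0$ lies in $\Or(v_\eps)$.
\item $\ker L_-$ is spanned by $v_\eps$, and $\ker L_+$ by $\partial_{y_1}v_\eps$ and $\partial_{y_2}v_\eps$. On even functions, $L_+^{-1}=(L^0_+)^{-1}+O(\eps)$.
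\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eq:v} preserves the class of real even functions. On this class $L^0_+$ has a uniformly bounded inverse. The contraction principle therefore gives a solution $v_\eps$ at distance $O(\eps)$ from $v_0$, unique in this class within a ball of fixed radius. We have $L_\pm=L^0_\pm+O(\eps)$. This proves the last claim in (3), and the implicit function theorem gives the $C^1$ dependence on $\eps>0$.

Regard the quadratic forms of $L^0_\pm$ as bounded self-adjoint operators on $X_\eps$. Their spectra do not depend on $\eps$, and zero is isolated in them. Hence $L_+$ has exactly two eigenvalues near zero. The operator $L_-$ has exactly one, and no spectrum below it. These eigenvalues are accounted for by the kernel elements $\partial_{y_1}v_\eps$, $\partial_{y_2}v_\eps$ and $v_\eps$, which lie in $X$ by Lemma \ref{lem:decay}. This proves (3). It also shows that $L_-\ge0$. So $v_\eps$ is a ground state of $L_-$ and, being close to $v_0$, is positive.

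For (2), let $\mathcal F\subset X$ be the subspace orthogonal in $L^2$ to $iv_0$, $\partial_{y_1}v_0$ and $\partial_{y_2}v_0$. It contains $v_\eps$, which is real and even. By the implicit function theorem, a small change of phase and a small translation move $v$ to some $\tilde v\in\mathcal F$ with $\|\tilde v-v_0\|_\eps\le C\delta_0$. The Hessian $(S^0_\eps)''(v_0)$ is uniformly bounded from below on $\mathcal F$, as a map into the dual of $X_\eps$. Since
\[
0=S_\eps'(\tilde v)-S_\eps'(v_\eps)=(S_\eps^0)''(v_0)(\tilde v-v_\eps)+O\big((\delta_0+\eps)\|\tilde v-v_\eps\|_\eps\big),
\]
we get $\tilde v=v_\eps$ if $\delta_0$ and $\eps$ are small.
\end{proof}

The mass $N(\eps)=M(v_\eps)$ tends to $N_T$, and stability is determined by its slope.

\begin{lemma}\label{lem:slope}
As $\eps\to0$, one has $N'(\eps)\to-\frac{9}{16}g_d\gamma$. If $g_d=0$, then $N'(\eps)<0$ for all small $\eps>0$.
\end{lemma}

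\begin{proof}
Write $v=v_\eps$ and $\rho=v^2$, and set
\[
G=-2\eps^{-2}hv+(D\W_\eps)(\rho)\,v .
\]
Differentiating \eqref{eq:v} in $\eps$ gives $L_+Dv=-G$. The function $\mu v(\mu y,z)$ solves \eqref{eq:v} with $\eps$ replaced by $\eps/\mu$ and the constant $1$ replaced by $\mu^2$. Differentiating at $\mu=1$ gives $L_+\Lambda v=G-2v$. Therefore
\begin{equation}\label{eq:phi}
L_+(\Lambda v+Dv)=-2v,
\end{equation}
and
\[
DN=2\scalar{v}{Dv}=\scalar{\Lambda v+Dv}{G}=\scalar{\Lambda v}{G}-\scalar{L_+^{-1}G}{G}.
\]
The operator $\Lambda$ is antisymmetric and commutes with $h$, so $\scalar{\Lambda v}{hv}=0$. Next, $2v\Lambda v=(2+y\cdot\nabla_y)\rho$, and $k\cdot\nabla_k$ acts on the symbol of $\W_\eps$ as $D$. An integration by parts in $k$ thus gives
\[
\scalar{\Lambda v}{G}=\tfrac14\scalar{(2D+D^2)\W_\eps\,\rho}{\rho}.
\]
Inserting \eqref{eq:B}, we arrive at
\begin{equation}\label{eq:DN}
DN=\frac\eps4\,\big((3+4D+D^2)B_\eps\big)(\rho,\rho)-\scalar{L_+^{-1}G}{G}.
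\end{equation}

The dual norm of $\eps^{-2}hv$ is at most $\|(1-\Pi)v\|_\eps=O(\eps)$. The second term of $G$ is $O(\eps)$ by Lemma \ref{lem:B}. So the last term in \eqref{eq:DN} is $O(\eps^2)$. By Lemma \ref{lem:B} and \eqref{eq:B0}, the first term is $-\frac9{16}g_d\gamma\,\eps+o(\eps)$. This proves the first assertion.

Now let $g_d=0$. Then $q$ is a nonzero harmonic polynomial. Define $F=R\cdot m(-i\nabla)(R^2)$ with $m(k)=q(k)/(2|k|)$. This function is nonzero and has angular momentum two. Since $L^R_+$ is positive definite in that sector,
\[
\alpha:=\scalar{(L^R_+)^{-1}F}{F}>0 .
\]
We claim that, for real $\phi\in X$ and $j=1,2$,
\begin{equation}\label{eq:F}
B_\eps(v_0^2,v_0\phi)=\scalar{F\chi}{\phi}+O(\eps\|\phi\|_\eps),\qquad D^jB_\eps(v_0^2,v_0\phi)=O(\eps\|\phi\|_\eps).
\end{equation}
Indeed, $e^{-t}-1$ and $(t\partial_t)^je^{-t}$ are $O(t)$ for $t=\eps|k||z-z'|$. The factor $|k||z-z'|$ is absorbed by the smoothness and decay of $v_0$. This proves the second estimate, and reduces the first one to $B_0$. The functional $\phi\mapsto B_0(v_0^2,v_0\phi)$ is bounded on $L^2$, so by \eqref{eq:gap} we may replace $\phi$ by $\Pi\phi$. The term with $\ell$ then drops out, as $\operatorname{sgn}$ is odd, and \eqref{eq:F} follows.

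Write $v=v_0+f\chi+\eta$ with $\Pi\eta=0$. Then $f=O(\eps)$ in $H^1$, and $\|\eta\|=O(\eps^2)$ by \eqref{eq:gap}. Projecting \eqref{eq:v} onto $\chi$ and using \eqref{eq:F}, we find $L^R_+f=-\eps F+O(\eps^2)$ in $H^{-1}$. Since $f$ is even, $\scalar Ff=-\eps\alpha+O(\eps^2)$.

By \eqref{eq:B0}, $B_\eps(v_0^2,v_0^2)$ vanishes identically in $\eps$. Expanding $\rho$ around $v_0^2$ and using \eqref{eq:F}, we see that the first term in \eqref{eq:DN} equals
\[
3\eps\scalar Ff+O(\eps^3)=-3\alpha\eps^2+O(\eps^3).
\]
Also by \eqref{eq:F}, we have $G=-2\eps^{-2}hv+\eps F\chi+O(\eps^2)$. The first summand is annihilated by $\Pi$, and on such functions $L_+^0$ is positive. Proposition \ref{prop:branch}(3) therefore gives $\scalar{L_+^{-1}G}{G}\ge\alpha\eps^2+O(\eps^3)$. Altogether, $DN\le-4\alpha\eps^2+O(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
Assertion (1) is contained in Lemma \ref{lem:p} and Proposition \ref{prop:min}. Let $u_\omega$ correspond to $v_{\sqrt\omega}$ under \eqref{eq:scal}. Then Assertion (2) follows from Proposition \ref{prop:branch} and Lemma \ref{lem:slope}.

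\emph{Assertion (3).} We show that a suitable $\delta$ exists for every small $\omega_0$. Otherwise there is a sequence of solitons $u$, none in the orbit of any $u_\omega$ with $\omega<\omega_0$, such that
\[
M:=M(u)\le N_T+o(1),\qquad\eps^2:=H(u)/M\to0 .
\]
Define $v$ by \eqref{eq:scal}, so that $H_\eps(v)=M$. It solves \eqref{eq:v} with the constant $1$ replaced by $\omega/\eps^2>0$. Testing this equation with $\eta=(1-\Pi)v$, and using \eqref{eq:gap} and Lemma \ref{lem:B}, gives $H_\eps(\eta)\le C\eps M^2$. Hence
\[
\tfrac12\|\nabla_yv\|^2=M+O(\eps M^2).
\]
On the other hand, the identity $\frac{d}{ds}E(u_s)|_{s=1}=0$ reads
\[
\tfrac12\|\nabla_yv\|^2=P_\eps(v)+\tfrac12(DP_\eps)(v)=P_\eps(v)+O(\eps M^2).
\]
It follows that $P_\eps(v/\sqrt M)=M^{-1}+O(\eps)$. By Lemma \ref{lem:p}, $M\to N_T$ and $\|v-v_0\|_\eps\to0$, up to phases and translations. By \eqref{eq:omega}, $\omega/\eps^2\to1$. The convergence to $v_0$ thus persists if we rescale $u$ with $\sqrt\omega$ in place of $\eps$. Proposition \ref{prop:branch}(2) now gives $u\in\Or(u_\omega)$ with $\omega\to0$, a contradiction.

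\emph{Assertion (4).} Let $g_d<0$. By Lemma \ref{lem:slope}, $M(u_\omega)$ increases strictly from $N_T$. By \eqref{eq:pexp}, there is $r\le\delta$ with $N_Tp(r)<r$. For sufficiently small $\omega$, the mass $N=M(u_\omega)$ satisfies $N_T<N\le N_T+\delta$ and $Np(r)<r$. By Assertion (3), each minimizer of Proposition \ref{prop:min} lies in the orbit of a member of the branch. As its mass is $N$, this member is $u_\omega$. So the set of minimizers is exactly $\Or(u_\omega)$, and this set is stable. It remains to decrease $\omega_0$, and then $\delta$.

Let $g_d\ge0$, so that $DN<0$ for small $\eps$. Put $v=v_\eps$ and $\phi=\Lambda v+Dv$. Then $\scalar v\phi=\frac12DN$, so $a=v-(2N/DN)\phi$ is orthogonal to $v$. By \eqref{eq:phi},
\[
\scalar{L_+a}{a}=\scalar{L_+v}{v}+\frac{4N^2}{DN}=-4P_\eps(v)+\frac{4N^2}{DN}<0 .
\]
After undoing the scaling, Lemma \ref{lem:unst} applies.

\emph{Assertion (5).} Let $C_*$ be the optimal constant in the inequality $2P(u)\le C_*\|\nabla u\|^3\|u\|$ of \cite{AS}. Since $\|\nabla u\|^2\le2H(u)+M(u)$, we have $p(1)\le\frac{3\sqrt3}{2}C_*$. Therefore
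\begin{equation}\label{eq:Nstar}
N^*\ge\frac{2}{3\sqrt3\,C_*}.
\end{equation}
After a rotation in the plane, $n=e_1$ or $n=e_3$. In both cases $g_d<0$ implies
\[
w(\xi)\ge g+4\pi|\lambda_2|\,\frac{\xi_1^2}{|\xi|^2}.
\]
Put $\tau^2=|g|/(4\pi|\lambda_2|)$. If $\tau>\frac12$, the claim follows from $N^*>N_T$. If $\tau\le\frac12$, then $w\ge0$ outside the region $|\xi_1|\le2\tau|\xi'|$, where $\xi'=(\xi_2,\xi_3)$. With $\rho=|u|^2$, Minkowski's inequality gives
\[
2P(u)\le4|g|\tau\int|\xi'|\sup_{\xi_1}|\widehat\rho|^2\,d\xi'\le C|g|\tau\Big(\int\|\rho(x_1,\cdot)\|_{\dot H^{1/2}(\R^2)}\,dx_1\Big)^2 .
\]
By \eqref{eq:prod} and \eqref{eq:GN} on each plane, followed by H\"older's inequality in $x_1$, the last integral is at most $C\|u\|^{1/2}\|\nabla u\|^{3/2}$. Thus $C_*\le C|g|\tau$ with an absolute constant. Since $|g|N_T$ is an absolute constant as well, \eqref{eq:Nstar} gives $N^*/N_T\ge c/\tau$.
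\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). Theorem \ref{thm:tilt}(4) gives statement (2), and Theorem \ref{thm:tilt}(1) gives statement (3). The minimizers have negative energy and decay exponentially by Lemma \ref{lem:decay}, so the corresponding standing waves give statement (4). If (1) fails, Proposition \ref{prop:nec} shows that (2), (3) and (4) all fail, and that every positive soliton is exponentially unstable.
\end{proof}

\begin{remark}
The confinement may be arbitrarily weak. If $\psi$ solves \eqref{eq:GP}, then $\sqrt\nu\,\psi(\nu t,\sqrt\nu\,x)$ solves the equation with trap frequency $\nu$, and its mass is $\nu^{-1/2}M(\psi)$. Theorem \ref{thm:main} therefore holds for every $\nu>0$, and the interval of stable masses becomes $(\nu^{-1/2}N_T,\nu^{-1/2}N^*)$. It moves off to infinity as $\nu\to0$, in agreement with the instability of the ground states in free space.
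\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli and C. Sparber, \emph{Existence of solitary waves in dipolar quantum gases}, Physica D 240 (2011), 426--431.

\bibitem{BBC} W. Bao, N. Ben Abdallah and Y. Cai, \emph{Gross--Pitaevskii--Poisson equations for dipolar Bose--Einstein condensate with anisotropic confinement}, SIAM J. Math. Anal. 44 (2012), 1713--1741.

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia, \emph{Existence and stability of standing waves for supercritical NLS with a partial confinement}, Comm. Math. Phys. 353 (2017), 229--251.

\bibitem{BF} J. Bellazzini and L. Forcella, \emph{Asymptotic dynamic for dipolar quantum gases below the ground state energy threshold}, arXiv:1808.01626.

\bibitem{BJ} J. Bellazzini and L. Jeanjean, \emph{On dipolar quantum gases in the unstable regime}, SIAM J. Math. Anal. 48 (2016), 2028--2058.

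\bibitem{CMS} R. Carles, P. Markowich and C. Sparber, \emph{On the Gross--Pitaevskii equation for trapped dipolar quantum gases}, Nonlinearity 21 (2008), 2569--2590.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{Chen} X.-Y. Chen et al., \emph{Magic tilt angle for stabilizing two-dimensional solitons by dipole-dipole interactions}, Phys. Rev. A 96 (2017), 043631.

\bibitem{DFH} V. D. Dinh, L. Forcella and H. Hajaiej, \emph{Mass-energy threshold dynamics for dipolar quantum gases}, arXiv:2009.05933.

\bibitem{ER} A. Eychenne and N. Rougerie, \emph{On the stability of 2D dipolar Bose--Einstein condensates}, arXiv:1809.07085.

\bibitem{Gr} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. 41 (1988), 747--774.

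\bibitem{GS} Y. Guo and W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995), 861--894.

\bibitem{HJ} Y. Hong and S. Jin, \emph{Uniqueness and orbital stability of standing waves for the nonlinear Sch\"odinger equation with a partial confinement}, Nonlinearity 36 (2023).

\bibitem{KZWM} P. K\"oberle, D. Zajec, G. Wunner and B. A. Malomed, \emph{Creating two-dimensional bright solitons in dipolar Bose--Einstein condensates}, Phys. Rev. A 85 (2012), 023630.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LMSLP} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein and T. Pfau, \emph{The physics of dipolar bosonic quantum gases}, Rep. Prog. Phys. 72 (2009), 126401.

\bibitem{LRN} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), 197.

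\bibitem{L} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{LS} Y. Luo and A. Stylianou, \emph{Ground states for a nonlocal cubic-quartic Gross--Pitaevskii equation}, arXiv:1806.00697.

\bibitem{Oh} M. Ohta, \emph{Strong instability of standing waves for nonlinear Schr\"odinger equations with a partial confinement}, Commun. Pure Appl. Anal. 17 (2018), 1671--1680.

\bibitem{PS} P. Pedri and L. Santos, \emph{Two-dimensional bright solitons in dipolar Bose--Einstein condensates}, Phys. Rev. Lett. 95 (2005), 200404.

\bibitem{TMV} I. Tikhonenkov, B. A. Malomed and A. Vardi, \emph{Anisotropic solitons in dipolar Bose--Einstein condensates}, Phys. Rev. Lett. 100 (2008), 090406.

\bibitem{We1} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

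\bibitem{We2} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491; and \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations 11 (1986), 545--565.

\end{thebibliography}

\end{document}
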